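# A short proof of Bedert's theorem on sets in which no element divides the sum of two larger elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedert proved that, for large $n$, a subset of $\{1,\dots,n\}$ in which no element divides the sum of two larger elements has at most $\lceil n/3\rceil$ elements. We give a short proof of this theorem, together with a stability statement. The only result used without proof is Freiman's classical $3k-4$ theorem.

## 1. Introduction

A set $A$ of positive integers has *property P* if there are no $a,x,y\in A$ with $a<x$, $a<y$ and $a\mid x+y$. As in [2], the case $x=y$ is included. Throughout, intervals are sets of integers and $[n]=\{1,\dots,n\}$.

The interval $(2n/3,n]$ has $\lceil n/3\rceil$ elements. It has property P, because its elements satisfy $2a<x+y<3a$ whenever $x,y>a$.

Erdős and Sárközy [3] conjectured in 1970 that every $A\subseteq[n]$ with property P satisfies $|A|\le\lfloor n/3\rfloor+1$. Erdős later offered a prize for deciding whether $|A|\le n/3+C$ for an absolute constant $C$. Bedert [2] proved this bound for all $n$, and the sharp bound $|A|\le\lceil n/3\rceil$ for all sufficiently large $n$. To my knowledge, his is the only previous proof. We prove the following.

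**Theorem 1.** *There are absolute constants $\delta>0$ and $C\ge1$ such that the following holds for every $n$ and every nonempty $A\subseteq[n]$ with property P.*

*(i) If $\min A>n/2$, then $\min A\ge 2|A|-1$ and $|A|\le\lceil n/3\rceil$.*

*(ii) If $\min A\le n/2$, then $|A|\le(\frac13-\delta)n+C$.*

*In particular, $|A|\le n/3+C$ for all $n$, and $|A|\le\lceil n/3\rceil$ for all $n\ge C/\delta$.*

This contains Theorems 1, 2 and 5 of [2]. It also gives stability: if $|A|>(\frac13-\delta)n+C$, then $A\subseteq[2|A|-1,n]$. A stability statement is mentioned without proof in a footnote of [2]. Our constants are effective, but we do not compute them. Like [2], we do not obtain the sharp bound for small $n$.

### What is new

Bedert's proof has three cases, according to the size of $A\cap(2n/3,n]$. The hardest case splits into two subcases with four branches each, several of which split further. The proof uses twelve lemmas, a range of auxiliary sets, and the inverse theorem of Bardaji and Grynkiewicz [1] for two different summands.

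Our proof rests on one inequality. Let $O$ and $E$ be the odd and even parts of $U=A\cap(n/2,n]$. By applying induction to the multiples of $4$ in $A$, we may assume that $A$ has at least about $n/4$ elements not divisible by $4$. Two packing arguments then show that, up to a small error,

$$
|(U+U)\cap2\mathbb Z|\ \le\ 2|O|+|E|.
$$

The right side is at most $3\max(|O|,|E|)$, which is the threshold in Freiman's theorem. After a short argument for the case of near equality, we get a long progression in $O+O$ or $E+E$. This progression forces $A$ to fill almost all of $(2n/3,n]$. No division into density ranges is needed, and no inverse theorem for different summands is used.

Several ingredients come from [2]: the residue pairing in Lemma 2, the scaling of elements by powers of $2$ or $3$ to pack them against a sumset, induction on the multiples of a fixed integer, and the use of long progressions in sumsets. The new points are the inequality above and the deduction of the whole theorem from it and its two component estimates.

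## 2. Two tools

**Lemma 2.** *Let $A$ have property P and let $a\in A$. Any $a$ consecutive integers greater than $a$ include at most $(a-1)/2$ elements of $A$.*

*Proof.* These elements have distinct residues modulo $a$. Let $T$ be the set of their residues. By property P, the sets $T$, $-T$ and $\{0\}$ are pairwise disjoint, so $2|T|+1\le a$. ∎

*Proof of Theorem 1(i).* Put $a=\min A$. Then $A\setminus\{a\}\subseteq(a,2a]$, so Lemma 2 gives $a\ge2|A|-1$. Hence $n\ge a+|A|-1\ge3|A|-2$, which gives $|A|\le\lceil n/3\rceil$. ∎

Every finite nonempty $X\subseteq\mathbb Z$ satisfies $|X+X|\ge2|X|-1$. We say that $X$ has *small doubling* if $|X+X|\le3|X|-4$. The *step* of $X$ is the greatest common divisor of the differences of its elements.

**Theorem 3 (Freiman).** *Let $X$ have small doubling and step $g$. Then:*

*(a) $(\max X-\min X)/g\le|X+X|-|X|$;*

*(b) $X+X$ contains an arithmetic progression with difference $g$ and $2|X|-1$ terms.*

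Part (a) is the $3k-4$ theorem [4]; see also [6, Chapter 1]. Part (b) is from [5]. The appendix recalls its short deduction from (a).

## 3. Proof of Theorem 1(ii)

**Proposition 4.** *There is an absolute constant $\delta\in(0,\frac14)$ such that, for $n\ge1/\delta$, no set $A\subseteq[n]$ with property P satisfies all three conditions*

$$
\min A\le n/2,\qquad |A|\ge(\tfrac13-\delta)n,\qquad |A\setminus4\mathbb Z|\ge(\tfrac14-\delta)n.
$$

*Deduction of Theorem 1(ii).* Take $C=1/\delta$ and use induction on $n$. The claim is trivial for $n<C$. For $n\ge C$, Proposition 4 lets us assume that $|A\setminus4\mathbb Z|<(\frac14-\delta)n$. The set $\{a/4:a\in A\cap4\mathbb Z\}$ has property P and lies in $[\lfloor n/4\rfloor]$. By part (i) and the induction hypothesis, it has at most $n/12+C$ elements. Adding the two bounds gives $|A|\le(\frac13-\delta)n+C$. ∎

We now prove Proposition 4. Suppose that $A$ satisfies the three conditions.

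We write $x\lesssim y$ if $x\le y+K\delta n$ for an absolute constant $K$, independent of $\delta$. We write $x\approx y$ if $x\lesssim y$ and $y\lesssim x$. "Almost all" means all but at most $K\delta n$. Since $\delta n\ge1$, this notation absorbs bounded errors. Every contradiction below has the form $cn\lesssim0$ with an absolute constant $c>0$. There are finitely many of them, so one sufficiently small $\delta$ serves for all.

Put

$$
L=A\cap[1,n/2],\qquad U=A\cap(n/2,n],\qquad u=|U|,\qquad S=U+U\subseteq(n,2n].
$$

Let $O$ and $E$ be the sets of odd and even elements of $U$, and let $S_c=\{s\in S:s\equiv c\pmod{12}\}$. We use two consequences of property P.

* **(P1)** If $a,b\in A$ and $a<b$, then $a\nmid2b$.
* **(P2)** If $a\in A$, then $S$ contains no multiple of $a$ that is at least $3a$. In particular, $S$ contains no multiple of an element of $L$.

For (P2), suppose that $x,y\in U$ and $x+y\ge3a$. Since $y<2x$, we have $x>a$. Likewise $y>a$, so $a\nmid x+y$.

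### Step 1. Two packing arguments

We show that

$$
|S\cap4\mathbb Z|\lesssim u-\frac n{12},\tag{1}
$$

$$
|S_6|\lesssim|O|-\frac n{12},\tag{2}
$$

$$
|S_c|\lesssim|O|-\frac n{72}\qquad\text{for }c\in\{0,4,8\}.\tag{3}
$$

**Powers of 2.** Send each $a\in L$ to the unique number $2^ja$ in $(n,2n]$. Here $j\ge2$, so the images are multiples of $4$. They are distinct by (P1), and they lie outside $S$ by (P2). Thus $|L|+|S\cap4\mathbb Z|\lesssim n/4$. Since $|L|\gtrsim n/3-u$, this gives (1).

**Powers of 3.** Each $a\in A\setminus(4\mathbb Z\cup O)$ equals $m$ or $2m$ for an odd $m\le n/2$. Let $k(a)$ be the unique number $3^jm$ in $(n/6,n/2]$ with $j\ge0$. Then $k(a)$ is odd and $a\mid2k(a)$.

This map is injective. Indeed, suppose that $a<b$ and $k(a)=k(b)$. Then $b/a=2^i3^j$ with $i\in\{-1,0,1\}$ and $j\in\mathbb Z$. Since $b/a>1$, we have $j\ge0$. So $a\mid2b$, contrary to (P1).

By (P2), the image of the map is disjoint from

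$$
D=\{k\in(n/6,n/2]:\ k\text{ is odd, and }6k\in S\text{ or }8k\in S\}.
$$

There are $\approx n/6$ odd integers in $(n/6,n/2]$. Hence $|A\setminus4\mathbb Z|-|O|+|D|\lesssim n/6$, and therefore

$$
|D|\lesssim|O|-\frac n{12}.
$$

Every element of $S_6$ equals $6k$ for some $k\in D$, which gives (2).

Now let $c\in\{0,4,8\}$. The class $c \bmod 12$ has $\approx n/12$ members in $(n,2n]$. Of these, $\approx n/72$ have the form $8k$ with $k$ odd and $k\in(n/6,n/4]$. At most $|D|$ numbers of this form lie in $S$. So $|S_c|\lesssim n/12-n/72+|D|$, which gives (3).

By (2), $|O|\gtrsim n/12$. In particular $U$ is nonempty, and Theorem 1(i) applied to $U$ gives

$$
U\subseteq[2u-1,n].\tag{4}
$$

### Step 2. A parity class has small doubling

**Claim.** *Some $W\in\{O,E\}$ has small doubling and satisfies $|W|\gtrsim\max(|O|,|E|)$.*

Adding (1) and (2) gives

$$
|S\cap4\mathbb Z|+|S_6|\lesssim2|O|+|E|-\frac n6.\tag{5}
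$$

The remaining even elements of $S$ are congruent to $\pm2\pmod{12}$, and $(n,2n]$ contains $\approx n/6$ such integers. Therefore

$$
|S\cap2\mathbb Z|\lesssim2|O|+|E|.
$$

If the larger of $O$ and $E$ has small doubling, the claim holds. Otherwise the last inequality gives $3\max(|O|,|E|)\lesssim2|O|+|E|$, so

$$
|O|\approx|E|\approx u/2.
$$

It now suffices to show that $E$ has small doubling. Suppose it does not.

Then $|E+E|\gtrsim2|O|+|E|$. By (5), $E+E$ contains almost all integers in $(n,2n]$ that are congruent to $\pm2\pmod{12}$. In particular, it contains such integers $s\approx n$ and $s'\approx2n$. Each of these is the sum of an element of $E\cap4\mathbb Z$ and an element of $E\setminus4\mathbb Z$. Since $E\subseteq(n/2,n]$, both of these sets have minimum $\approx n/2$ and maximum $\approx n$.

By (4), it follows that $u\lesssim n/4$. Also $u\approx2|O|\gtrsim n/6$. The first of these bounds and (1) give

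$$
|S\cap4\mathbb Z|\lesssim\frac{2u}3.\tag{6}
$$

Let $X$ be the larger of $E\cap4\mathbb Z$ and $E\setminus4\mathbb Z$, and let $Y$ be the other. Then $|X|\gtrsim u/4$ and $X+X\subseteq S\cap4\mathbb Z$. By (6),

$$
3|X|-|X+X|\gtrsim \frac u{12}\gtrsim \frac n{72},
$$

so $X$ has small doubling. Its step $g$ is a multiple of $4$. Since $\max X-\min X\approx n/2$, Theorem 3(a) gives

$$
\frac n{24}\lesssim|X|\lesssim\frac n{2g}\lesssim|X+X|-|X|\lesssim\frac{5u}{12}\lesssim\frac{5n}{48}.
$$

This excludes $g=4$ and $g\ge16$, leaving two possibilities.

* If $g=8$, then $X+X$ lies in one of the classes $0,4\pmod8$, and $\{2y:y\in Y\}$ lies in the other. So $|S\cap4\mathbb Z|\ge2|X|-1+|Y|\gtrsim3u/4$, contrary to (6).
* If $g=12$, then $X+X\subseteq S_c$ for some $c\in\{0,4,8\}$. So $|S_c|\ge2|X|-1\gtrsim|O|$, contrary to (3).

This proves the claim.

### Step 3. Using the long progression

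By Theorem 3(b) applied to $W$, the set $S$ contains an arithmetic progression $Q$ of even numbers with $q=2|W|-1$ terms. The claim gives

$$
q\gtrsim u\qquad\text{and}\qquad q\gtrsim2|O|\gtrsim n/6.
$$

In particular, (2) gives

$$
|S_6|\lesssim\frac q2-\frac n{12}.\tag{7}
$$

Let $d$ be the difference of $Q$. Since $Q\subseteq(n,2n]$, we have $q\lesssim n/d$. Hence $d\in\{2,4,6\}$.

* If $d=6$, then every second term of $Q$ lies in the same set $S_c$, for some $c\in\{0,4,8\}$. So $|S_c|\gtrsim q/2\gtrsim|O|$, contrary to (3).
* If $d=4$, then $Q\not\subseteq4\mathbb Z$ by (1), so every third term of $Q$ lies in $S_6$. Now (7) gives $q\gtrsim n/2$, contrary to $q\lesssim n/4$.

Thus $d=2$. Every sixth term of $Q$ lies in $S_6$, so (7) gives $q\gtrsim n/4$. Write $Q=\{2r:r\in R\}$, where $R$ is an interval of $q$ integers. By (4), $R\subseteq[2u-1,n]$.

We now bound $|L|$. Every positive integer up to $q$ divides an element of $R$, whereas by (P2) no element of $L$ divides an element of $Q$. So all elements of $L$ exceed $q\gtrsim u$, and the even ones exceed $2q\gtrsim n/2$. Hence almost all $a\in L$ are odd and at least $u$.

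For each such $a$, we have $2a\notin R$, because $4a\notin Q$. So $2a$ is an element of $[2u-1,n]\setminus R$ congruent to $2\pmod4$. The set $[2u-1,n]\setminus R$ is a union of at most two intervals, and therefore

$$
|L|\lesssim\frac{n-2u-q}4\lesssim\frac{n-3u}4.
$$

It follows that $n/3\lesssim u+|L|\lesssim(n+u)/4$, so $u\gtrsim n/3$. By (4), $U$ contains almost all of $(2n/3,n]$.

Finally, $L$ is nonempty by hypothesis. Choose $a\in L$ and a multiple $b$ of $a$ in $(n/4,n/2]$. The interval $(n-b,n]$ splits into blocks of $a$ consecutive integers greater than $a$. By Lemma 2 and the previous paragraph,

$$
\frac b2\ \ge\ |A\cap(n-b,n]|\ \gtrsim\ \min\Big(b,\frac n3\Big)\ \ge\ \frac{2b}3.
$$

This is impossible, since $b>n/4$. Proposition 4 and Theorem 1 follow. ∎

## Appendix. Theorem 3(b) from Theorem 3(a)

This argument is not new. It is the one-set case of the argument in [1], which extends [5].

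Normalise so that $g=1$, $\min X=0$ and $\max X=N$, and put $k=|X|$. By (a), $N\le2k-4$. Call the $h=N+1-k$ elements of $[0,N]\setminus X$ *holes*. Call a hole $x$ *left* if $x\notin X+X$, and *right* if $x+N\notin X+X$.

If $\ell$ is left, then for each $i\in[0,\ell]$ one of $i$ and $\ell-i$ is a hole. So at least half of $[0,\ell]$ consists of holes. Similarly, if $r$ is right, at least half of $[r,N]$ consists of holes.

Suppose that some right hole $r$ and left hole $\ell$ satisfy $r\le\ell$. Choose them with $\ell-r$ minimal, and let $m$ be the number of holes in $[r,\ell]$. Then

$$
2(h+m)\ge(\ell+1)+(N-r+1)\ge N+1+m,
$$

so $m\ge N+1-2h=2k-N-1\ge3$. In particular $r<\ell$. By minimality, no hole is both left and right, and the $m-2$ holes strictly between $r$ and $\ell$ are neither.

Thus, besides the $2k-1$ elements of $X\cup(X+N)$, the set $X+X$ contains at least one of $x$ and $x+N$ for every hole $x$. It contains both for at least $m-2$ holes. Hence

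$$
|X+X|\ge2k-1+h+m-2\ge3k-3,
$$

a contradiction.

Now let $\ell$ be the largest left hole, or $-1$ if there is none. Let $r$ be the smallest right hole, or $N+1$ if there is none. We have shown that $\ell<r$, so $2h\ge(\ell+1)+(N-r+1)$. The set $X+X$ contains the interval $[\ell+1,N+r-1]$, and the number of terms in this interval is

$$
N+r-\ell-1\ge2N+1-2h=2k-1.\qquad∎
$$
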